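\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\NC}{\mathit{NC}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theo]{Problem}

\title{A Short Proof of the Free $\chi^2$-Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L54. Secondary: 62E10.}
\keywords{Sample variance, free chi-square distribution, free cumulants,
moment generating function}

\begin{document}

\begin{abstract}
Let $X_1,\dots,X_n$ be free copies of a random variable $X$. Ejsmont and Lehner
proved that the sample variance $Q_n=\sum_{i=1}^n(X_i-\overline X)^2$ has a free
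$\chi^2$-distribution with $n-1$ degrees of freedom exactly when the free
cumulants of $X$ of orders $4,6,8,\dots$ vanish. We give a proof of about one
page. A single application of the defining recursion of free cumulants yields a
closed equation for the moment generating function of $Q_n$, and both
implications are read off from it.
\end{abstract}

\maketitle

\section{Introduction}

The law of the sample variance of a Gaussian sample is one of the first things
computed in statistics. The inverse question is recorded in the book of Kagan,
Linnik and Rao \cite[p.~466]{KLR}.

\begin{problem}\label{prob}
Suppose that $X_1,\dots,X_n$ are independent and identically distributed with
variance $\sigma^2>0$, and that $\sigma^{-2}\sum_{i}(X_i-\overline X)^2$ has the
$\chi^2$-distribution with $n-1$ degrees of freedom. Must $X_1$ be normal?
\end{problem}

Positive answers were given by Ruben \cite{Ruben74} for $n=2$ and for symmetric
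laws, by Ruben \cite{Ruben75} and Bondesson \cite{Bondesson} when the hypothesis
holds for two sample sizes, and by Golikova and Kruglov \cite{GK} for infinitely
divisible laws.

In free probability the problem was settled by Ejsmont and Lehner \cite{EL17}.
The solutions are the laws whose even free cumulants of order at least four
vanish. Besides the semicircle law these include, for example, the laws with
just a second and a third cumulant found by Bercovici and Voiculescu \cite{BV}.

The proof in \cite{EL17} expands the cumulants of the sample variance by the
product formula of Krawczyk and Speicher \cite{KS}. Partitions with an odd block
are removed by a telescoping argument with truncated cumulant functionals. The
remaining partitions are then described, two extreme coefficients are computed,
one of them from the semicircular case \cite{HKNY}, and an induction concludes.
Later the same authors \cite{EL21} treated the cancellation of odd cumulants
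together with that for the free commutator \cite{NS98}, using the product
formula and an involution on noncrossing partitions. Related work includes the
expansion of general quadratic forms over cactus graphs by Perales
\cite{Perales} and the Boolean version of the theorem by Ejsmont and
H\c{e}\'cka \cite{EH}.

In the present note we expand moments instead of cumulants, and we look only at
the block containing the first letter. Each gap left by this block contributes
either zero or a multiple of a lower moment of the sample variance. The
recursion therefore closes, and the resulting equation \eqref{eq:main} takes the
place of all the steps listed above. In particular we need no product formula,
no telescoping or involution, and no prior knowledge of the semicircular case.

Two ingredients are borrowed. The decomposition by the first block is Speicher's
\cite{Speicher}. The idea that symmetry annihilates a gap of odd length comes
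from \cite[Lemma~3.1]{EL17}, where it is applied to truncated cumulants. Our
contribution is the observation that, for moments, the same symmetry also
evaluates every gap of even length.

Section~2 fixes notation and states the theorem, and Section~3 contains the
whole proof. Sections~4 and~5 record some complements on which the proof does
not depend.

\section{Free probability and statement of the main result}

\subsection{Basic Notation and Terminology}
Throughout, $\A$ is a von Neumann algebra with a faithful normal tracial state
$\tau$, and random variables are self-adjoint elements of $\A$. The law of a
random variable $Y$ has compact support, so it is determined by the formal power
series $M_Y(z)=\sum_{r\ge0}\tau(Y^r)z^r$. We write $[n]=\{1,\dots,n\}$. The facts
recalled in the next two subsections can be found in
\cite[Lectures~10--12]{NS06}.

\subsection{Free Cumulants}
The free cumulants are the multilinear functionals $K_m$ defined by
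\[
\tau(Y_1\cdots Y_N)=\sum_{\pi\in\NC(N)}\prod_{B\in\pi}K_{|B|}(Y_b:b\in B),
\]
where $\NC(N)$ is the set of noncrossing partitions of $[N]$. Once the block
$\{b_1<\dots<b_m\}$ containing $1$ is fixed, the rest of $\pi$ consists of an
arbitrary noncrossing partition of each gap. The definition thus takes the
recursive form
\begin{equation}\label{eq:rec}
\tau(Y_1\cdots Y_N)=\sum_{m\ge1}\ \sum_{1=b_1<\dots<b_{m+1}=N+1}
K_m(Y_{b_1},\dots,Y_{b_m})\prod_{j=1}^m\tau(Y_{b_j+1}\cdots Y_{b_{j+1}-1}),
\end{equation}
where empty products equal $1$. For a single variable, with
$K_m(Y)=K_m(Y,\dots,Y)$, this says
\begin{equation}\label{eq:MK}
M_Y(z)=1+\sum_{m\ge1}K_m(Y)\bigl(zM_Y(z)\bigr)^m .
\end{equation}

Freeness enters through the vanishing of mixed cumulants \cite{Speicher}: if
$X_1,\dots,X_n$ are free copies of $X$, then
\begin{equation}\label{eq:mixed}
K_m(X_{i_1},\dots,X_{i_m})=
\begin{cases}
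K_m(X)&\text{if } i_1=\dots=i_m,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, permuting $X_1,\dots,X_n$ does not change their joint moments.

\subsection{Some probability distributions}

\subsubsection{Free chi-square distribution}
The law $\chi^2(d,\sigma)$ is that of the sum of the squares of $d$ free centered
semicircular variables of variance $\sigma^2$. Equivalently, it is the free
Poisson law with cumulants $K_m=d\sigma^{2m}$. By \eqref{eq:MK}, a random
variable $Y$ has this law if and only if $M=M_Y$ satisfies
$M-1=d\sigma^2zM/(1-\sigma^2zM)$, that is,
\begin{equation}\label{eq:chi}
M-1=\sigma^2zM\,(M+d-1).
\end{equation}

\subsubsection{Odd elements}
Following \cite{EL17}, a random variable $X$ with variance $K_2(X)>0$ is called
\emph{odd} if $K_{2s}(X)=0$ for every $s\ge2$. No condition is placed on the
mean or on the other cumulants of odd order.

\subsection{The main result}
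Fix $n\ge2$ and put
\[
\overline X=\frac1n\sum_{i=1}^nX_i,\qquad Q_n=\sum_{i=1}^n(X_i-\overline X)^2 .
\]

\begin{theo}[{Ejsmont and Lehner \cite[Theorem~2.1]{EL17}}]\label{thm:main}
Let $X_1,\dots,X_n$ be free copies of a random variable $X$ of variance
$\sigma^2>0$. The law of $Q_n$ is $\chi^2(n-1,\sigma)$ if and only if $X$ is odd.
\end{theo}

We obtain it by comparing \eqref{eq:chi} with the following equation.

\begin{prop}\label{prop:main}
Let $X_1,\dots,X_n$ be free copies of any random variable $X$, and let
$M=M_{Q_n}(z)$. Then, as formal power series in $z$,
\begin{equation}\label{eq:main}
M-1=n\sum_{s\ge1}K_{2s}(X)\,w^s,
\qquad\text{where}\quad w=\frac{zM\,(M+n-2)}{n}.
\end{equation}
\end{prop}

\section{Proof of the main theorem}

Write $Q=Q_n$, $D_i=X_i-\overline X$ and $a_{i,j}=\delta_{ij}-\frac1n=a_{j,i}$.
Then
\begin{equation}\label{eq:DQ}
D_i=\sum_ja_{i,j}X_j,\qquad \sum_iD_i=0,\qquad
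Q=\sum_iD_i^2=\sum_{i,j}a_{i,j}X_iX_j .
\end{equation}

\begin{lemm}\label{lem:sym}
For all $i\in[n]$ and $l\ge0$,
\[
\tau(D_iQ^l)=\tau(Q^lD_i)=0,\qquad \tau(D_iQ^lD_i)=\tfrac1n\,\tau(Q^{l+1}).
\]
\end{lemm}

\begin{proof}
Since $Q$ is symmetric in $X_1,\dots,X_n$, the three traces do not depend on $i$.
By \eqref{eq:DQ} and traciality, their sums over $i$ are $0$, $0$ and
$\tau(Q^{l+1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For $r\ge1$ we have
\[
\tau(Q^r)=\sum_{h:[2r]\to[n]}a_{h(1),h(2)}\,a_{h(3),h(4)}\cdots a_{h(2r-1),h(2r)}
\;\tau(X_{h(1)}\cdots X_{h(2r)}).
\]
Apply \eqref{eq:rec} to each trace. By \eqref{eq:mixed} a term vanishes unless
$h$ takes a common value $i$ at $b_1,\dots,b_m$. Fix these positions and $i$, and
sum over the other values of $h$. Each pair $\{2k-1,2k\}$ is contained in exactly
one interval $[b_j,b_{j+1}]$, so this sum factorizes:
\begin{equation}\label{eq:factor}
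\tau(Q^r)=\sum_{i=1}^n\sum_{m\ge1}K_m(X)\sum_{1=b_1<\dots<b_{m+1}=2r+1}\
\prod_{j=1}^m g_i(b_j,b_{j+1}),
\end{equation}
where
\[
g_i(b,c)=\sum_{\substack{h:\{b,\dots,c\}\to[n]\\ h(b)=h(c)=i}}
\Bigl(\prod_{k:\ b\le 2k-1<c}a_{h(2k-1),h(2k)}\Bigr)\,
\tau(X_{h(b+1)}\cdots X_{h(c-1)}).
\]
(When $c=2r+1$ the value $h(c)$ does not occur in the summand.)

We carry out the sum in $g_i(b,c)$ pair by pair, using \eqref{eq:DQ}. A pair
$\{2k-1,2k\}$ strictly between $b$ and $c$ produces a factor $Q$ inside the trace.
A pair in $[b,c]$ containing just one of $b,c$ produces a factor $D_i$. A pair
equal to $\{b,c\}$ produces the scalar $a_{i,i}$. With
$l=\lfloor (c-b-1)/2\rfloor$, Lemma~\ref{lem:sym} now gives
\[
g_i(b,c)=
\begin{cases}
\tau(D_iQ^l)=0 & b \text{ odd, } c \text{ odd},\\[2pt]
\tau(Q^lD_i)=0 & b \text{ even, } c \text{ even},\\[2pt]
\tau(Q^l) & b \text{ even, } c \text{ odd},\\[2pt]
\tau(D_iQ^{l-1}D_i)=\frac1n\tau(Q^l) & b \text{ odd, } c \text{ even, } l\ge1,\\[2pt]
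a_{i,i}=\frac{n-1}{n} & b \text{ odd, } c \text{ even, } l=0.
\end{cases}
\]

Hence only sequences $b_1,\dots,b_{m+1}$ of alternating parity contribute to
\eqref{eq:factor}. As $b_1$ and $b_{m+1}$ are odd, $m=2s$ is even. Such sequences
are parametrized by $b_{j+1}-b_j=2l_j+1$, with integers $l_j\ge0$ subject only to
\[
r=s+l_1+\dots+l_{2s}.
\]
Multiply \eqref{eq:factor} by $z^r$ and sum over $r\ge1$, so that the $l_j$ range
independently. Each of the $s$ steps from even to odd contributes
$\sum_{l\ge0}\tau(Q^l)z^l=M$. Each of the $s$ steps from odd to even contributes
$\frac{n-1}{n}+\frac{M-1}{n}$. The sum over $i$ gives a factor $n$, and therefore
\[
M-1=n\sum_{s\ge1}K_{2s}(X)\,z^sM^s\Bigl(\frac{M+n-2}{n}\Bigr)^s. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:chi} with $d=n-1$, the law of $Q_n$ is $\chi^2(n-1,\sigma)$ if and
only if $M-1=n\sigma^2w$. Since $K_2(X)=\sigma^2$, equation \eqref{eq:main} turns
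this condition into
\[
\sum_{s\ge2}K_{2s}(X)\,w^s=0 .
\]
As $w=\frac{n-1}{n}z+O(z^2)$, the series $w^s$ has order exactly $s$ in $z$. So
the sum vanishes if and only if $K_{2s}(X)=0$ for all $s\ge2$.
\end{proof}

\section{Cumulants of the sample variance and unbounded variables}

\subsection{The cumulant formula}
Equation \eqref{eq:main} also contains the formula which is derived in
\cite[Section~4]{EL17} by means of $R$-cyclic matrices.

\begin{cor}
For free copies $X_1,\dots,X_n$ of $X$ and all $r\ge1$,
\[
K_r(Q_n)=(n-1)\sum_{\pi\in\NC(r)}\Bigl(1-\frac1n\Bigr)^{r-|\pi|}
\prod_{B\in\pi}K_{2|B|}(X).
\]
\end{cor}

\begin{proof}
Put $t=1-\frac1n$ and $F(u)=1+\frac1{n-1}\sum_{r\ge1}K_r(Q_n)u^r$, and make the
invertible substitution $u=zM$. By \eqref{eq:MK} we have $M+n-2=(n-1)F(u)$, so
$w=tuF(u)$ and \eqref{eq:main} becomes
\[
F(u)=1+\sum_{s\ge1}t^{s-1}K_{2s}(X)\bigl(uF(u)\bigr)^s .
\]
This is the formal relation \eqref{eq:MK} once more. Thus the coefficients of $F$
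are the moments belonging to the cumulant sequence $t^{s-1}K_{2s}(X)$, which is
the claim.
\end{proof}

\subsection{Unbounded variables}
Theorem~\ref{thm:main} extends to self-adjoint operators affiliated with $\A$,
because a sample variance with law $\chi^2(n-1,\sigma)$ is bounded, and this
forces the $X_i$ to be bounded. In \cite[Corollary~2.6]{EL17} the latter fact is
deduced from a lemma of Chistyakov and G\"otze \cite{CG}. For completeness we
give a direct argument.

\begin{prop}
If $X_1,\dots,X_n$ are free self-adjoint operators affiliated with $\A$ and $Q_n$
is bounded, then every $X_i$ is bounded.
\end{prop}

\begin{proof}
It suffices to treat $X_1$. Since $D_i^2\le Q_n$, the difference
$X_1-X_2=D_1-D_2$ is bounded. Choose a spectral projection $q\ne0$ of $X_2$ with
$X_2q$ bounded. Then $C=\|X_1q\|$ is finite. For $R>0$ let $p$ be the spectral
projection of $|X_1|$ for $(R,\infty)$. From $R^2p\le X_1^2$ we get
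$\|pq\|\le C/R$, and freeness gives
\[
\tau(p)\tau(q)=\tau(pqp)\le (C/R)^2\,\tau(p).
\]
Hence $p=0$ as soon as $(C/R)^2<\tau(q)$.
\end{proof}

\section{Concluding Remarks}

The resemblance between the sample variance and the free commutator is a theme
of \cite{EL17} and \cite{EL21}. It can be expressed as an identity. Equip
$M_n(\A)$ with its normalized trace $\tau_n$. For free copies $X_1,\dots,X_n$ of
$X$, the matrix $\Xi=\diag(X_1,\dots,X_n)$ has the law of $X$. Let $U$ be the
cyclic permutation matrix, and let $P=\frac1n\sum_{k=0}^{n-1}U^k$ be the
projection with all entries equal to $\frac1n$.

Consider an alternating product of centered polynomials $f_1(\Xi),\dots,f_m(\Xi)$
and powers $U^k$ with $0<k<n$. Its nonzero entries have the form
$f_1(X_{i_1})\cdots f_m(X_{i_m})$ with distinct neighbouring indices, so its trace
is zero. Thus $\Xi$ is free from $U$, and hence from $P$. The element
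$T=P\Xi(1-P)$ satisfies $T^2=0$, $T-T^*=P\Xi-\Xi P$ and
$TT^*=P\Xi^2P-(P\Xi P)^2=\frac1nQ_nP$. It follows that
\[
\tau(Q_n^r)=\frac{n^{r+1}}2\,
\tau_n\Bigl(\bigl(\mathrm{i}(P\Xi-\Xi P)\bigr)^{2r}\Bigr),\qquad r\ge1 .
\]
Up to scaling and mass at zero, the law of $Q_n$ is therefore that of the squared
commutator of $X$ with a free projection of trace $\frac1n$. In this sense the
absence of odd cumulants from \eqref{eq:main} is an instance of the cancellation
found by Nica and Speicher \cite{NS98}. The corner $T$ is a rectangular element
with side ratio $1:(n-1)$, and correspondingly \eqref{eq:main} has the shape of
the relation between moments and rectangular free cumulants due to
Benaych-Georges \cite{BG}.

\end{document}
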